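\documentclass[11pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}
\usepackage[in]{fullpage}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\tC}{\widetilde{\mathcal C}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}

\begin{document}

\begin{center}
{\Large\bf Abel--Jacobi equations for the Goryachev case\\[1mm]
and for Yehia's master system}
\end{center}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}

\begin{abstract}
The Goryachev case belongs to Yehia's 21-parameter master family of
systems with a quartic integral, which is built from two quartic
polynomials. We obtain explicit Abel--Jacobi equations for the whole
family. The variables are the four points at which a moving line meets
a fixed plane quartic. For polynomials of exact degree four and general
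values of the other constants, two algebraic variables suffice if and
only if the polynomials have in total at most two roots of odd
multiplicity. In that case we give canonical separation variables, in
particular for a five-parameter extension of the Goryachev case.
Otherwise no pair of algebraic separation variables exists, commuting
or not.
\end{abstract}

\vspace{3mm}

This paper extends the explicit integration of the Goryachev case given
in \cite{Reply}, \cite{Ryab} and finds how far such an integration can go.

\medskip
\textbf{1.} Consider the Kirchhoff equations
$\dot M=M\times H_M+\alpha\times H_\alpha$, $\dot\alpha=\alpha\times H_M$
on the level $|\alpha|=1$, $M\cdot\alpha=0$, with
\begin{equation}\label{H}
2H=M_1^2+M_2^2+2M_3^2+c(\alpha_1^2-\alpha_2^2)+\frac{b}{\alpha_3^2}
+\rho\Bigl(\frac1{\alpha_3^6}-\frac1{\alpha_3^4}\Bigr)
+(2-\alpha_3^2)\Bigl(\frac{\nu_1}{\alpha_1^2}+\frac{\nu_2}{\alpha_2^2}\Bigr).
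\end{equation}
For the origin of these terms see \cite{Chap}, \cite{Gor}, \cite{Ye},
\cite{YE}. For $\rho=\nu_1=\nu_2=0$, Ryabov \cite{Reply}, \cite{Ryab}
obtained Abel--Jacobi equations with a sextic under the radical. His
variables do not commute \cite{Comment}. Commuting variables, which are
those of Chaplygin, were used by Tsiganov \cite{Ts}. The work closest to
ours is that of Tsiganov and Khudobakhshov \cite{TK}. They separate
\eqref{H} for $\nu_1=\nu_2=0$, and related deformations of the Chaplygin
and Kowalevski systems, on curves of genus three.

System \eqref{H} is a very special member of the master family of Yehia
\cite{Ye}, \cite[formula (49)]{YH}. Let
\[
A(p)=\sum_{i=0}^4a_ip^i,\qquad B(q)=\sum_{i=0}^4b_iq^i,\qquad a_4=b_4,
\qquad \sigma^2=A(p),\qquad \tau^2=B(q),
\]
\begin{align*}
G_+&=qA'(p)+b_3p^3+h_0p^2+h_1p+h_2,\\
G_-&=pB'(q)+a_3q^3+h_0q^2+h_3q+h_4,\\
G_0&=\tfrac12q^2A''(p)+\tfrac12p^2B''(q)-6a_4p^2q^2+2h_0pq+h_1q+h_3p.
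\end{align*}
With the momenta $\pi_p,\pi_q$ put
\begin{equation}\label{master}
\begin{gathered}
X=\sigma\pi_p,\qquad Y=-\tau\pi_q,\qquad w=\frac{X^2+G_+}{2\sigma},\\
\cH=w-\frac{Y^2+G_-}{2\tau},\qquad I=w^2+2\sigma\tau-2XY-G_0.
\end{gathered}
\end{equation}
The master system is the flow of $\cH$ on the level $\cH=0$, and $I$ is
its quartic integral. We denote its time by $t_*$, so that $dp/dt_*=X$,
$dq/dt_*=Y$. The metric is Riemannian on the branch $\sigma>0>\tau$.

In \cite{YH} the terms $qA'$, $pB'$, $b_3p^3$, $a_3q^3$ carry a common
factor. If it vanishes, the system is of Liouville type; otherwise it is
removed by scaling the momenta. The 21-parameter systems arise when this
factor and $h_0,\dots,h_4$ depend linearly on the energy. Each of their
energy levels is therefore the above system up to a known change of time
$dt=\Lambda(p,q)\,dt_*$. We know of no earlier integration of the general
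master system.

Let $J$ be an irreducible component of the complex surface $\cH=0$,
$I=\lambda$, $\sigma\tau\ne0$. We call $J$ \emph{separable} if
\begin{equation}\label{sep}
\varphi_1(u_1)\,du_1+\varphi_2(u_2)\,du_2=0\quad\text{along the trajectories}
\end{equation}
for some independent algebraic functions $u_1,u_2$ on $J$ and some
algebraic functions $\varphi_1,\varphi_2$ of one variable, not both zero.
No Poisson bracket enters this definition, and $u_j,\varphi_j$ may depend
on the constants of motion in any way. Algebraic separation in the sense
of \cite{Reply} and in the sense of \cite{Comment} both imply \eqref{sep}.

Let $N$ be the number of roots of odd multiplicity of $A$ plus that of $B$.
Theorem~1 integrates the system for all values of the parameters.
Theorems~2 and~4 give the following criterion: \emph{for $a_4\neq0$ and
general constants, $J$ is separable if and only if $N\le2$.} Theorem~3
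applies Theorem~2 to \eqref{H}.

\medskip
\textbf{2.} Introduce the curve $F(z,\zeta)=0$, where
\begin{equation}\label{F}
F=a_4\zeta^4+\sum_{i=0}^3\bigl(a_iz^{4-i}+b_iz^{i-4}\bigr)\zeta^i
+h_0\zeta^2+\Bigl(h_1z+\frac{h_3}z\Bigr)\zeta+h_2z^2+\frac{h_4}{z^2}+\lambda .
\end{equation}
In the homogeneous coordinates $(z_+:z_-:\zeta)=(z:z^{-1}:\zeta)$ it
doubly covers a plane quartic. The point $(p,q)$ defines the line
$\ell$: $\zeta=pz+q/z$. Let
\[
E(z)=E_e+E_o,\qquad E_e=\sigma z^2+w+\tau z^{-2},\qquad E_o=Xz+Yz^{-1}.
\]
Denote the roots of $E$ by $z_1,\dots,z_4$, and put $\zeta_i=pz_i+q/z_i$,
$P_i=(z_i,\zeta_i)$.

The linear combinations $m$ of $1,z^2,z^{-2},\zeta z,\zeta/z,\zeta^2$ are
the quadratic forms in $z_+,z_-,\zeta$. For such $m$ write
\[
m|_\ell=m_+z^2+m_0+m_-z^{-2},\qquad
\Lambda_m=\frac{m_+}{2\sigma}-\frac{m_-}{2\tau},\qquad
\omega_m=\frac{m\,dz}{zF_\zeta}.
\]

\medskip
T h e o r e m\ \ 1. \textit{On the level $\cH=0$, $I=\lambda$ the points
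$P_i$ lie on the curve $F=0$. Where $\sigma\tau\ne0$ and the $z_i^2$ are
distinct, they satisfy the Kowalevski-type equations
\begin{equation}\label{K4}
2\sigma\prod_{j\ne i}(z_i-z_j)\,\frac{dz_i}{dt_*}=z_i^2F_\zeta(P_i),
\qquad i=1,\dots,4,
\end{equation}
and the Abel--Jacobi equations
\begin{equation}\label{AJ4}
\sum_{i=1}^4\omega_1(P_i)=0,\qquad
\sum_{i=1}^4\omega_m(P_i)=\Lambda_m\,dt_* .
\end{equation}
The phase variables are
\begin{equation}\label{inv4}
p=\frac{\zeta_1z_1-\zeta_2z_2}{z_1^2-z_2^2},\quad
q=\frac{z_1z_2(\zeta_2z_1-\zeta_1z_2)}{z_1^2-z_2^2},\quad
\pi_p=-\sum z_i,\quad \pi_q=\sum\frac1{z_i},
\end{equation}
and a complete integral of the Hamilton--Jacobi equation $\cH=0$ is}
\[
S(p,q;\lambda)=p\pi_p+q\pi_q+\sum_{i=1}^4\int^{P_i}\frac{\zeta\,dz}{z}.
\]

\textit{Proof.} The Taylor expansions of $z^4A(p+qz^{-2})$ and
$z^{-4}B(q+pz^2)$ give
\[
G(z):=F(z,pz+q/z)=Az^4+G_+z^2+G_0+\lambda+G_-z^{-2}+Bz^{-4}.
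\]
Comparing coefficients with $E_e^2-E_o^2$, we get the identity on which
everything below rests:
\begin{equation}\label{key}
E(z)E(-z)=G(z)+(I-\lambda)+2\tau\cH z^{-2}.
\end{equation}
Hence $F(P_i)=0$ on the level. Formulas \eqref{inv4} follow from the
definition of $\zeta_i$ and from Vieta's formulas.

The roots $\pm z_i$ of $G$ are simple, so the level is locally a graph
over the $(p,q)$-plane. By \eqref{inv4},
$\sum\zeta_i\,dz_i/z_i=-p\,d\pi_p-q\,d\pi_q$, and therefore
$dS=\pi_pdp+\pi_qdq$. Thus the level is Lagrangian and the flow preserves
it. In particular, $I$ is indeed an integral.

At $z_i$ we have $E_e=-E_o$ and $G'=-2E_oE'$. Differentiating $G(z_i)=0$
gives
\begin{equation}\label{dz}
\frac{dz_i}{F_\zeta(P_i)}=\frac{z_i\,dp+dq/z_i}{2E_o(z_i)E'(z_i)} .
\end{equation}
Along the flow the numerator equals $E_o(z_i)\,dt_*$, which proves
\eqref{K4}.

Since $G$ has simple roots, $E_e$, $zE_o$, $E_o/z$ are linearly
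independent. So there is a unique decomposition
\begin{equation}\label{dec}
m|_\ell=eE_e+(e_+z+e_-/z)E_o .
\end{equation}
By the residue theorem, $\sum z_i^r/E'(z_i)$ equals $1/\sigma$ for $r=1$,
zero for $r=0,-1,-2$, and $-1/\tau$ for $r=-3$. Hence \eqref{dz} yields
\begin{equation}\label{psi}
\psi_m:=\sum_{i=1}^4\omega_m(P_i)=\frac{e_+\,dp}{2\sigma}-\frac{e_-\,dq}{2\tau}.
\end{equation}
Now $m_+=e\sigma+e_+X$ and $m_-=e\tau+e_-Y$, so \eqref{psi} gives
\eqref{AJ4}. Finally, varying $\lambda$ at fixed $p,q$ gives
$d(\partial S/\partial\lambda)=-\psi_1$. This form is not zero, because
$1$ is not proportional to $E_e$. \hfill$\square$

\medskip
The level $\cH/\Lambda_m=h$ corresponds to the curve $F-hm=0$. For the
Hamiltonian $\cH/\Lambda_m$ with time $t$, equations \eqref{AJ4} thus
become $\psi_1=0$, $\psi_m=dt$. Abel-type sums with more points than
degrees of freedom have been used before, for example for the Clebsch
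case \cite{FMS}.

\medskip
\textbf{3.} Let $a_4\ne0$ and $N\le2$. Then one of $A,B$ is a square and
the other has a multiple root. The form \eqref{master} is preserved, up
to a change of $h_i,\lambda$ and a constant factor in time, by
interchanging $p$ and $q$, by shifting $q$, by a common scaling of $A,B$,
and by a common change of sign of $\sigma,\tau$. We may therefore assume
that $\sigma=\sigma(p)$ is a monic quadratic polynomial and
\[
B=q^2(q^2+b_3q+b_2).
\]
If $\tau\equiv q^2+b_3q/2$, the terms $2pq$ in $\cH$ cancel, and $\cH$ is
a function of $p,\pi_p$ plus a function of $q,\pi_q$. We leave this
trivially separable case aside.

Put $\kappa^2=-h_4$ and
\[
D(x)=b_3x^3+h_0x^2+h_1x+h_2,\qquad g(x)=b_2x^2+h_3x+\lambda .
\]
With $j=(x-p)/q$, define two polynomials of degree one in $x$:
\[
L(x)=\frac{X^2+D(p)}{2\sigma(p)}+(\tau-q^2)j,\qquad y(x)=X+(Y-\kappa)j .
\]
The cubic
\[
R(x)=2\sigma(x)L(x)-D(x)-y(x)^2
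\]
vanishes at $x=p$. Let $x_1,x_2$ be its other roots, and put $L_i=L(x_i)$,
$y_i=y(x_i)$. We work where the roots of $R$ are simple and are not roots
of $\sigma$.

\medskip
T h e o r e m\ \ 2. \textit{The functions $x_i$ and
$\mu_i=-y_i/\sigma(x_i)$ are canonical coordinates. On the level $\cH=0$,
$I=\lambda$ both points $(x_i,L_i,y_i)$ lie on the curve
\begin{equation}\label{curve2}
y^2=2\sigma(x)L-D(x),\qquad L^2=g(x)+2\kappa y .
\end{equation}
With $\Theta_i=\kappa\sigma(x_i)-L_iy_i$ their motion is given by
\begin{equation}\label{AJ2}
\frac{dx_1}{\Theta_1}+\frac{dx_2}{\Theta_2}=0,\qquad
\frac{x_1dx_1}{\Theta_1}+\frac{x_2dx_2}{\Theta_2}=\frac q\tau\,dt_* .
\end{equation}
The phase variables are rational in the two points. Namely, $L(x)$ and
$y(x)$ are found by linear interpolation, $p$ is the third root of $R$,
and, in terms of the slopes $L',y'$,}
\[
q=\frac{b_2-L'^2}{2L'-b_3},\qquad \tau=q(q+L'),\qquad X=y(p),\qquad
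Y=\kappa+qy' .
\]

\textit{Proof.} The last formulas follow from $L'=\tau/q-q$ and
$(q+L')^2=q^2+b_3q+b_2$. The same relations show that the leading
coefficient $R_3=2L'-b_3$ of $R$ satisfies $dR_3/R_3=-q\,dq/\tau$.

Let $d$ act on the phase variables at fixed $x$, and put $x_0=p$. Then
$dx_i=-dR(x_i)/R'(x_i)$. The residue theorem in $x$ gives
\[
\sum_{i=0}^2\frac{y(x_i)\,dx_i}{\sigma(x_i)}
=\Bigl(\sum_{\sigma(x)=0}\operatorname{Res}+\operatorname{Res}_\infty\Bigr)
\frac{y\,dR}{\sigma R}.
\]
The residue at infinity is $-y'\,dR_3/R_3=(Y-\kappa)\,dq/\tau$. Near a
root of $\sigma$, the expression $y\,dR/(\sigma R)$ differs from
$2y^2dy/[\sigma(D+y^2)]$ by a regular term. For each fixed $x$ the latter
is a closed form, so its residue is closed as well. Consequently,
\[
\mu_1dx_1+\mu_2dx_2=\pi_pdp+\pi_qdq+\text{a closed form},
\]
and the coordinates are canonical.

Now put $x=\zeta/z$. Then $F=z^4\sigma(x)^2+z^2D(x)+g(x)+h_4z^{-2}$. On
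the line $\ell$ we have $j=z^{-2}$, $E_e=z^2\sigma(x)+L(x)$ and
$E_o=z(y+\kappa j)$. Substituting into \eqref{key} and multiplying by $j$,
we obtain
\[
R=j\,\bigl[g-L^2+2\kappa y+I-\lambda+2\tau\cH j\bigr].
\]
Define
\[
\Phi(x,\mu)=\Bigl(\frac{\sigma(x)^2\mu^2+D(x)}{2\sigma(x)}\Bigr)^2
+2\kappa\sigma(x)\mu-g(x).
\]
Since $R(x_i)=0$, it follows that
\[
\Phi(x_i,\mu_i)=I-\lambda+\frac{2\tau\cH}{q}(x_i-p),\qquad
\cH=\frac{q}{2\tau}\,\frac{\Phi(x_1,\mu_1)-\Phi(x_2,\mu_2)}{x_1-x_2}.
\]
The first relation gives \eqref{curve2}. As $\Phi_\mu(x_i,\mu_i)=2\Theta_i$,
the second one gives, on $\cH=0$,
\[
(x_1-x_2)\frac{dx_1}{dt_*}=\frac q\tau\,\Theta_1,\qquad
(x_2-x_1)\frac{dx_2}{dt_*}=\frac q\tau\,\Theta_2 .
\]
This is \eqref{AJ2}. \hfill$\square$

\medskip
The device of absorbing a singular term by a shift of a momentum, here
$Y\mapsto Y-\kappa$, is taken from \cite{TK}. The separated relations of
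\cite{TK} for the Kowalevski and Chaplygin systems are of the type
\eqref{curve2} with $D$ divisible by $\sigma$.

\medskip
\textbf{4.} Return to \eqref{H} with $c\ne0$. Let $\gamma^2=-\rho$ and
\begin{gather*}
n_1=-\frac{M_2}{\alpha_3}+\frac{\gamma\alpha_1}{\alpha_3^4},\qquad
n_2=\frac{M_1}{\alpha_3}+\frac{\gamma\alpha_2}{\alpha_3^4},\qquad
T_i=n_i^2+\frac{\nu_i}{\alpha_i^2},\\
\xi=M_1^2+M_2^2+\frac b{\alpha_3^2}+\rho\,\frac{1-\alpha_3^2}{\alpha_3^6}
+\alpha_3^2\Bigl(\frac{\nu_1}{\alpha_1^2}+\frac{\nu_2}{\alpha_2^2}\Bigr),\\
K=\xi^2+2c\alpha_3^2(M_1^2-M_2^2)+c^2\alpha_3^4
-2c\alpha_3^4\Bigl(\frac{\nu_1}{\alpha_1^2}-\frac{\nu_2}{\alpha_2^2}\Bigr)
-2c\rho\,\frac{\alpha_1^2-\alpha_2^2}{\alpha_3^4}.
\end{gather*}
Let $v_1,v_2$ be the roots of
\begin{equation}\label{v}
c(v^2-1)=2T_1(v-1)+2T_2(v+1),
\end{equation}
and put
\[
u_i=\xi-c\alpha_3^2v_i,\qquad
\eta(v)=2\alpha_1n_1(v-1)+2\alpha_2n_2(v+1),\qquad \eta_i=\eta(v_i).
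\]

T h e o r e m\ \ 3. \textit{The functions $v_i$ and $\eta_i/[4(1-v_i^2)]$
are canonical coordinates, and $K$ is an integral. On the level $H=h$,
$K=k$ the points $(v_i,u_i,\eta_i)$ lie on the curve
\begin{equation}\label{curve3}
\eta^2=2(v^2-1)(u+cv-2h)+8\nu_1(v-1)-8\nu_2(v+1),\qquad
u^2+2bcv-k=2c\gamma\eta .
\end{equation}
With $\Delta_i=u_i\eta_i-c\gamma(v_i^2-1)$ they satisfy
\begin{equation}\label{AJ3}
\frac{dv_1}{\Delta_1}+\frac{dv_2}{\Delta_2}=0,\qquad
\frac{u_1dv_1}{\Delta_1}+\frac{u_2dv_2}{\Delta_2}=2\,dt .
\end{equation}
The phase variables are given by}
\begin{gather*}
\alpha_1^2=\frac{\eta(-1)^2+16\nu_1}{4c(1+v_1)(1+v_2)},\qquad
\alpha_2^2=-\frac{\eta(1)^2+16\nu_2}{4c(1-v_1)(1-v_2)},\qquad
\alpha_3^2=-\frac{u_1-u_2}{c(v_1-v_2)},\\
n_1=-\frac{\eta(-1)}{4\alpha_1},\qquad n_2=\frac{\eta(1)}{4\alpha_2},\\
M_1=\alpha_3n_2-\frac{\gamma\alpha_2}{\alpha_3^3},\qquad
M_2=\frac{\gamma\alpha_1}{\alpha_3^3}-\alpha_3n_1,\qquad
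M_3=\alpha_2n_1-\alpha_1n_2 .
\end{gather*}

\textit{Proof.} The momenta conjugate to $\alpha_1,\alpha_2$ are
$-M_2/\alpha_3$ and $M_1/\alpha_3$. In the coordinates
$\alpha_1=\sqrt s\cos\phi$, $\alpha_2=\sqrt s\sin\phi$ we have
\[
M_1^2+M_2^2+2M_3^2=4s(1-s)\pi_s^2+\frac{1+s}s\,\pi_\phi^2 .
\]
Put $a=-c/32$ and
\begin{gather*}
p=a\cos2\phi,\qquad q=\frac{(1-s)^2}s,\qquad \sigma=p^2-a^2,\qquad
\tau=\frac{(1-s)^3(1+s)}{s^2},\qquad B=q^3(q+4),\\
D(x)=\Bigl(4x+\frac h4\Bigr)\sigma(x)-\frac a2\bigl[\nu_1(x-a)-\nu_2(x+a)\bigr],
\qquad h_3=\frac b4,\qquad h_4=\frac\rho4,\qquad \kappa=-\frac\gamma2 .
\end{gather*}
Using $2pq+2p-pB'/(2\tau)=4ps^2/(1+s)$, we find
\[
\cH=-\frac{s(H-h)}{4(1+s)} .
\]
So Theorem~2 applies, with $dt=-s\,dt_*/[4(1+s)]$.

Here $X=\frac a2\pi_\phi\sin2\phi$ and $Y=(1-s)^2\pi_s$. For $x=av$ this gives
\[
y=\frac a4\,\eta(v),\qquad u(v):=16L=\xi+2(h-H)-c\alpha_3^2v,
\]
\[
\frac{16R}{a^2}=2(v^2-1)(u(v)+cv-2h)+8\nu_1(v-1)-8\nu_2(v+1)-\eta(v)^2 .
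\]
This cubic has the leading coefficient $2cs$ and the root $\cos2\phi$, so
it is divisible by $\alpha_1^2(v-1)+\alpha_2^2(v+1)$. Its values at $v=1$
and $v=-1$ are $-16\alpha_2^2T_2$ and $-16\alpha_1^2T_1$. Therefore the
other two roots are those of \eqref{v}. The formulas for the phase
variables follow from these values and from the definitions.

With $k=256\lambda$, the curve \eqref{curve2} becomes \eqref{curve3}. Thus
on $H=h$ the remainder of $u(v)^2+2bcv-2c\gamma\eta(v)$ modulo \eqref{v}
is the constant $k$. Its constant term is
\[
\xi^2+c^2\alpha_3^4-2c\alpha_3^4(T_1-T_2)+4c\gamma(\alpha_1n_1-\alpha_2n_2)=K .
\]
Finally, $\Theta_i=-a\Delta_i/64$ and $q/\tau=s/(1-s^2)$. The equations of
motion become $(u_1-u_2)\dot v_1=2\Delta_1$, $(u_2-u_1)\dot v_2=2\Delta_2$,
which is \eqref{AJ3}. \hfill$\square$

\medskip
The reduced discriminant of \eqref{v} is $(T_1-T_2-c)^2+4T_1T_2$. Hence
the variables are real for $\rho\le0$, $\nu_1,\nu_2\ge0$. For $\rho>0$
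they are in general complex.

Let $\rho=0$, $b\ne0$. Then $v=(k-u^2)/(2bc)$. Put
$\sqrt{W(u_1)}=-2bc\eta_1$ and $\sqrt{W(u_2)}=2bc\eta_2$. Equations
\eqref{AJ3} take the form
\[
\frac{du_1}{\sqrt{W(u_1)}}-\frac{du_2}{\sqrt{W(u_2)}}=0,\qquad
\frac{u_1du_1}{\sqrt{W(u_1)}}-\frac{u_2du_2}{\sqrt{W(u_2)}}=dt,
\]
where
\begin{gather*}
W=b^{-1}p_1p_2p_3-16bc\,(\nu_1p_2+\nu_2p_1),\\
p_1=2bc+k-u^2,\qquad p_2=2bc-k+u^2,\qquad p_3=(u-b)^2-(k-4bh+b^2).
\end{gather*}
For $c=1$, $\nu_1=\nu_2=0$ these are exactly the equations of \cite{Reply},
and $v_i=(k-u_i^2)/(2b)$ are the Chaplygin variables. For all values of
the parameters, the first equation in \eqref{curve3} expresses $u_i-2H$
through $v_i,\eta_i$ alone. Thus $\{u_1-2H,u_2-2H\}=0$; compare
\cite{Comment}.

Theorem~2 also covers the Kowalevski-type case, in which the potential
part of \eqref{H} is replaced by
\[
c\alpha_1+\frac b{\alpha_3^2}+\frac\varepsilon{\sqrt s}
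+\frac{2-\alpha_3^2}{\alpha_2^2}\Bigl(\delta_0+\frac{\delta_1\alpha_1}{\sqrt s}\Bigr).
\]
Here one takes $p=\frac c8\cos\phi$, $q=(1-s)/\sqrt s$,
$\sigma=p^2-c^2/64$, $\tau=(1-s^2)/s$. Then $B=q^2(q^2+4)$ and, for
suitable $h_i$, $\cH=-s(H-h)/(1+s)$.

\medskip
\textbf{5.} We now show that in the remaining cases the four points of
Theorem~1 cannot be replaced by two variables.

\medskip
T h e o r e m\ \ 4. \textit{Let $A,B$ be any polynomials with $a_4=b_4\ne0$
and $N\ge4$. There is a dense Zariski open set of
$(h_0,\dots,h_4)\in\CC^5$ such that, for each point of this set and all
but countably many $\lambda$, no component $J$ is separable.}

\medskip
The surface $V$ used below is a special subvariety of a Prym variety in
the sense of \cite{Beau}. The idea that a surface dominated by a product
of curves must be a sum of two curves in an abelian variety goes back to
Serre; see \cite{Schoen}.

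\medskip
\textit{Proof.} \textit{(a) The curve.} Let $\cC$ be the plane quartic
\eqref{F}. The lines $z_-=0$ and $z_+=0$ cut out on $\cC$ the roots of $A$
and of $B$. Their common point is not on $\cC$, since $a_4\ne0$. We choose
$h_0,\dots,h_4$ so that:
\begin{itemize}
\item $\cC$ is smooth at its points on $z_+z_-=0$. This condition does not
involve $\lambda$ and excludes at most finitely many hyperplanes.
\item On the surface $z_+z_-\ne0$ the function $F-\lambda$ has only
nondegenerate critical points, with distinct critical values. This holds
for general $h_3,h_4$, because their coefficients $\zeta/z$ and $z^{-2}$
are coordinates on this surface.
\end{itemize}
For all but finitely many $\lambda$, the quartic $\cC$ is then smooth. Let
$\tC$ be the smooth compact model of $F(z,\zeta)=0$. It is a double cover
of $\cC$ with $N$ branch points and with the involution
$\iota(z,\zeta)=(-z,-\zeta)$. Its genus is $5+N/2$, so its anti-invariant
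holomorphic differentials form a space of dimension $2+N/2$.

Each $\omega_m$ is anti-invariant. Consider a point of $\cC$ where
$z_+z_-$ has a zero of order $r$. In a local parameter $\epsilon$ the form
$\omega_m$ behaves as $m\,\epsilon^{-r/2}d\epsilon$. It is holomorphic on
$\tC$ exactly when $m$ vanishes there to order at least $[r/2]$. These
conditions define a divisor $Z$ on $\cC$ of degree $4-N/2\le2$.

Let $\cM$ be the space of quadratic forms vanishing on $Z$. By counting
dimensions, $\dim\cM=2+N/2\ge4$, and the $\omega_m$, $m\in\cM$, are all
the anti-invariant holomorphic differentials. The form $m=1=z_+z_-$
belongs to $\cM$. Since $\deg Z\le2$, some nonzero linear form $l_0$
vanishes on $Z$. So $\cM$ contains the three-dimensional space
\[
\cM_0=l_0\cdot\{\text{linear forms}\}.
\]

\textit{(b) Tangent planes.} Let $V$ be the surface of divisors
$P_1+\dots+P_4$ on $\tC$ lying over the line sections $\cC\cap\ell$.
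Equivalently, a point of $V$ is a line $\ell$ and a solution $\pm E$ of
$E(z)E(-z)=G(z)$. The surface $V$ has degree $16$ over the dual plane.
It is irreducible: the monodromy is transitive on $\cC\cap\ell$, and a
loop around the lines through one branch point changes the sign of a
single $z_i$. By \eqref{key}, each $J$ dominates $V$. The forms $\psi_m$
are defined on $V$, and $\iota^*\psi_m=-\psi_m$.

By \eqref{dec} and \eqref{psi}, at a general point of $V$ the forms $m$
with $\psi_m=0$ make up the subspace
\[
\mathcal N=\{m\in\cM:\ m|_\ell\in\CC E_e\}.
\]
The restriction of $\cM$ to $\ell$ has a kernel of dimension $3-\deg Z$,
so it is surjective. Hence $\mathcal N$ has codimension two and defines a
line in $\PP(\cM^*)$. Let $\cT$ be the family of these lines.

We claim that $\mathcal N\cap\cM_0$ is spanned by the product of $l_0$ and
the equation of $\ell$. Otherwise $E_e$ vanishes at the point $z=z_0$ of
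$\ell\cap\{l_0=0\}$, identically on $V$. For $z_0=0$ or $\infty$ this
would mean $\sigma\tau=0$. For other $z_0$ it means that
\[
\prod_{i=1}^4\frac{z_0-z_i}{z_0+z_i}=-1
\]
for all choices of signs of the $z_i$. But changing the sign of $z_1$
multiplies the product by $(z_0+z_1)^2/(z_0-z_1)^2\ne1$. The claim follows.

Thus $\mathcal N$ determines $\ell$, and then it determines $E_e$ up to a
factor. This factor is $\pm1$, because $\sigma^2=A$. Since
$E_o^2=E_e^2-G$, the point of $V$ is determined up to $\iota$. We conclude that
\begin{equation}\label{deg}
\deg(V\to\cT)=2,\qquad \deg\bigl(\cT\to\PP(\cM_0)\bigr)=8 .
\end{equation}
The first map is the quotient by $\iota$. The second is induced by the
linear projection of $\PP(\cM^*)$ to the plane $\PP(\cM_0^*)$.

The lines of $\cT$ span $\PP(\cM^*)$. Indeed, if $\psi_m\equiv0$, then
$m|_\ell$ is a multiple of eight pairwise non-proportional $E_e$, so $m=0$.

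\textit{(c) Periods.} We claim that, for all but countably many $\lambda$,
no nonzero anti-invariant cycle $\beta\in H_1(\tC,\QQ)$ has
$\int_\beta\omega_1=0$.

Otherwise, as there are only countably many cycles, some $\beta\ne0$ has
a period vanishing identically in $\lambda$. The same then holds for its
images under monodromy. By (a), the family $\tC$ degenerates only at the
critical values of $\lambda$. At each of them it acquires two nodes, with
vanishing cycles $\delta$ and $\iota\delta$. By the Picard--Lefschetz
formula, a loop around this value adds
$\pm(\beta\cdot\delta)(\delta-\iota\delta)$ to $\beta$.

The period of $\omega_1$ over $\delta-\iota\delta$ is $2\int_\delta\omega_1$.
It has a nonzero limit at the critical value, since $\omega_1$ is the
Gelfand--Leray form of $dz\wedge d\zeta/z$ at a Morse point. Hence
$\beta\cdot\delta=0$ for every loop, and $\beta$ is invariant under the
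whole monodromy group.

By the invariant cycle theorem \cite[4.1.1]{Del}, every invariant class
in $H^1(\tC,\QQ)$ is the restriction of a class on a smooth projective
model of the total space. The total space is birational to the
$(z,\zeta)$-plane, so its $H^1$ is zero. Thus $\beta=0$, a contradiction.
From now on $\lambda$ is outside the countable exceptional set.

\textit{(d) Splitting of all the forms.} Suppose \eqref{sep} holds. Its
left-hand side and $\psi_1$ are closed forms vanishing on the
trajectories. So their ratio $f$ is an algebraic function with
$df\wedge\psi_1=0$. If $f$ is constant, $\psi_1$ itself has the form
\eqref{sep}. If not, then $\psi_1=\varphi(f)\,df$ with $\varphi$
algebraic, and $\psi_1$ again has this form, with $u_1=f$, $\varphi_2=0$.

In both cases there are a smooth projective surface $\widetilde V$
dominating $V$ and a surjective morphism
$(f_1,f_2)\colon\widetilde V\to\cC_1\times\cC_2$ onto a product of smooth
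curves such that
\[
\psi_1=f_1^*\theta_1+f_2^*\theta_2
\]
with rational differentials $\theta_j$. Each $\psi_m$, $m\in\cM$, is
holomorphic on $\widetilde V$, being the pull-back of $\omega_m$ under
the Abel map to the Jacobian of $\tC$. Then $\theta_1$ is holomorphic.
Indeed, a pole of $\theta_1$ would give a pole of $\psi_1$ along a
component of the fibre of $f_1$ that dominates $\cC_2$. The same is true
of $\theta_2$.

Consider the anti-invariant classes in $H^1(\tC,\QQ)$ whose pull-backs lie in
\[
f_1^*H^1(\cC_1,\QQ)+f_2^*H^1(\cC_2,\QQ).
\]
They form a rational subspace whose complexification contains $\omega_1$.
By (c), it consists of all anti-invariant classes. Taking parts of type
$(1,0)$, we obtain
\begin{equation}\label{split}
\psi_m=f_1^*\theta_{1,m}+f_2^*\theta_{2,m}\qquad\text{for all }m\in\cM,
\end{equation}
with holomorphic $\theta_{j,m}$ depending linearly on $m$.

Let $\Gamma_j\subset\PP(\cM^*)$ be the image of $\cC_j$ under the map
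given by $m\mapsto\theta_{j,m}$. By \eqref{split}, $\cT$ is the family of
lines joining $\Gamma_1$ to $\Gamma_2$. Both are irreducible curves,
because $\dim\cT=2$. By (b), their union does not lie in a plane.

By the classical trisecant lemma, a general joining line has no third
point on $\Gamma_1\cup\Gamma_2$. (Otherwise, differentiating the
collinearity relation shows that every tangent to $\Gamma_1$ meets every
tangent to $\Gamma_2$. The projection from a tangent to one curve is then
constant on the other, and both curves lie in one plane.)

\textit{(e) The contradiction.} Suppose first that
$\Gamma_1=\Gamma_2=\Gamma$. Then $\cT$ is birational to the symmetric
square of $\Gamma$. Let the projection to $\PP(\cM_0^*)$ map $\Gamma$ with
degree $r$ onto a plane curve of degree $d$. A general line of the plane
is the image of $r^2d(d-1)/2$ secants. By \eqref{deg},
\[
r^2d(d-1)=16 .
\]
This equation has no solutions in positive integers.

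Suppose now that $\Gamma_1\ne\Gamma_2$. Then $\cT$ is birational to
$\Gamma_1\times\Gamma_2$, and $\CC(V)$ is a quadratic extension of
$\CC(\Gamma_1\times\Gamma_2)$ with the automorphism $\iota$. Choose
nonconstant functions $r_j\in\CC(\Gamma_j)$ and homogeneous coordinates
$\chi_j(m)\in\CC(\Gamma_j)$ of the point of $\Gamma_j$. Then \eqref{split}
reads
\[
\psi_m=\chi_1(m)\,g_1\,dr_1+\chi_2(m)\,g_2\,dr_2 .
\]
Here the nonzero functions $g_j\in\CC(V)$ are uniquely determined. Each
$g_j$ comes from $\cC_j$, so it is algebraic over $\CC(\Gamma_j)$.

Since $\iota^*\psi_m=-\psi_m$, we have $\iota^*g_j=-g_j$. Hence $g_1^2$,
$g_2^2$ and $g_1g_2$ lie in $\CC(\Gamma_1\times\Gamma_2)$. The field
$\CC(\Gamma_j)$ is algebraically closed in this field, so
$g_j^2\in\CC(\Gamma_j)$. Restricting the identity $g_1^2g_2^2=(g_1g_2)^2$
to a general curve $\Gamma_1\times\{\text{point}\}$, we see that $g_1^2$
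is a square in $\CC(\Gamma_1)$. Then $\iota^*g_1=g_1$, so $g_1=0$, which
is a contradiction. \hfill$\square$

\medskip
\textbf{6.} Conclusion.
\begin{itemize}
\item The whole master family is reduced to the Abel--Jacobi equations
\eqref{AJ4} for four collinear points of the quartic \eqref{F}. The phase
variables are given by \eqref{inv4}.

\item For $a_4\ne0$ and $N\le2$, two variables suffice, and they can be
taken to commute. This covers \eqref{H} with all five parameters and
contains the equations of \cite{Reply} as a special case.

\item For $a_4\ne0$, $N\ge4$ and general constants, no pair of algebraic
separation variables exists. So for general constants the answer does not
depend on whether commutation is part of the definition, which was the
point at issue in \cite{Reply}, \cite{Comment}.

\item We have not classified the special constants for which a system
with $N\ge4$ may still be separable. The case $a_4=0$ is covered by
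Theorem~1 only, and gyroscopic terms are not considered.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{Reply} P.\,E.~Ryabov, Reply to ``Comment'' by A.\,V.~Tsiganov,
arXiv:1112.4176.

\bibitem{Ryab} P.\,E.~Ryabov, The separation of variables and bifurcations
of first integrals in one problem of D.\,N.~Goryachev, arXiv:1102.2588.

\bibitem{Chap} S.\,A.~Chaplygin, A new particular solution of the problem
of motion of a rigid body in a liquid, Trudy Otd. Fiz. Nauk Obshch. Lyubit.
Estestv. 11:2 (1903), 7--10.

\bibitem{Gor} D.\,N.~Goryachev, New cases of integrability of Euler's
dynamical equations, Izv. Varshav. Univ. (1916), no.~3, 1--13.

\bibitem{Ye} H.\,M.~Yehia, The master integrable two-dimensional system
with a quartic second integral, J. Phys. A 39 (2006), 5807--5824.

\bibitem{YE} H.\,M.~Yehia, A.\,A.~Elmandouh, New integrable systems with a
quartic integral and new generalizations of Kovalevskaya's and
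Goriatchev's cases, Regul. Chaotic Dyn. 13 (2008), 57--69.

\bibitem{Comment} A.\,V.~Tsiganov, Comment on ``The separation of variables
and bifurcations of first integrals in one problem of D.\,N.~Goryachev'' by
Pavel E.~Ryabov, arXiv:1110.2846.

\bibitem{Ts} A.\,V.~Tsiganov, On the generalized Chaplygin system, J. Math.
Sci. 168 (2010), 901--911; arXiv:1001.1507.

\bibitem{TK} A.\,V.~Tsiganov, V.\,A.~Khudobakhshov, Integrable systems on
the sphere associated with genus three algebraic curves, arXiv:1109.1629.

\bibitem{YH} H.\,M.~Yehia, A.\,M.~Hussein, New families of integrable
two-dimensional systems with quartic second integrals, Russ. J. Nonlinear
Dyn. 16 (2020), 211--242; formula numbers refer to arXiv:1308.1442.

\bibitem{FMS} Yu.~Fedorov, F.~Magri, T.~Skrypnyk, A new approach to
separation of variables for the Clebsch integrable system. Part II:
Inversion of the Abel--Prym map, arXiv:2102.03599.

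\bibitem{Beau} A.~Beauville, Sous-vari\'et\'es sp\'eciales des vari\'et\'es
de Prym, Compositio Math. 45 (1982), 357--383.

\bibitem{Schoen} C.~Schoen, Varieties dominated by product varieties,
Internat. J. Math. 7 (1996), 541--571.

\bibitem{Del} P.~Deligne, Th\'eorie de Hodge, II, Publ. Math. IH\'ES 40
(1971), 5--57.

\end{thebibliography}
\end{document}
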